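# A Finite Twist-Four Power Correction for the Pion Form Factor from Conformal Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isgur and Llewellyn Smith argued that end-point contributions, not perturbative QCD (PQCD), control the pion form factor at accessible energies. Calculations of the $1/Q^4$ correction that would test this meet divergent integrals, which are then regulated or fitted. We show that in the conformal limit of QCD the power expansion is free of such divergences, at every twist and every order in $\alpha_s$, when it is organized in conformal operators. Each hard coefficient is given in closed form by a forward Wilson coefficient. The twist-four correction starts at order $\alpha_s^0$ and is a product of the end-point slopes of two distribution amplitudes. For the lowest conformal waves it equals $+(320\pi^2/3)f_\pi^2\delta^2/Q^4$, with no cutoff or fitted constant. It is comparable to the leading-order term up to $Q^2\approx 20$ GeV$^2$. Terms proportional to the $\beta$ function are not controlled by our argument.

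## I. INTRODUCTION

The pion form factor is the simplest elastic amplitude to which PQCD applies. At leading power it factorizes into a hard function and two distribution amplitudes (DAs) [1], and the hard function is known to two loops [2]. Isgur and Llewellyn Smith objected that soft end-point regions dominate at the energies of the experiments [3]. Their objection concerns the size of the power corrections, the first of which is of order $1/Q^4$.

This order has resisted calculation. The twist-3 convolutions diverge at the end points [4]. Yeh [5] computed a twist-4 term and found it proportional to $-\alpha_s\int dx/x$. He replaced the integral by a constant fitted to the data, and concluded that PQCD applies for $Q^2>1$ GeV$^2$. Other treatments regulate the end points with transverse momenta and Sudakov factors [6], or with a running-coupling prescription [7]. Light-cone sum rules give finite results, but depend on a duality threshold and a Borel parameter [8–10]. In effective field theory the soft overlap remains a difficult problem even for nonrelativistic mesons [11]. To our knowledge, the twist-4 term has not been expressed through DAs alone.

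We obtain such an expression:

$$
F_\pi^{(t=4)}(Q^2)=-\frac{16\pi^2f_\pi^2}{3Q^4}\,\phi'(0)\,g_2'(0)\,[1+O(\alpha_s)] . \tag{1}
$$

Here $\phi$ is the twist-2 DA and $g_2$ is a two-particle twist-4 DA, both at the scale $Q$. Equation (1) is the lowest-order case of a formula, Eq. (13), that holds in the conformal limit for all twists and all loop orders.

Several ingredients are due to others. The conformal operator product expansion (OPE) goes back to Ref. [12], and its use to relate exclusive and forward coefficients to Crewther and Müller [13]. Conformal scaling of form factors is familiar from holography [14], and the momentum-space three-point function is taken from Gillioz [15]. The closest work is Refs. [9,10], which study the axial-current correlator used below and in which $\phi'(0)$ already appears. What we add is the factorization at subleading power and a matching that needs no quark-hadron duality.

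The paper is arranged as follows. Section II derives the factorization and the hard coefficients. Section III evaluates the $O(Q^{-4})$ term. Section IV gives tests and limitations, and Sec. V concludes.

## II. CONFORMAL EXPANSION AND QCD FACTORIZATION

We work in the chiral limit, with $f_\pi=131$ MeV and

$$
\langle\pi(p')|J_\mu|\pi(p)\rangle=(p+p')_\mu F_\pi(Q^2),\qquad q=p-p',\qquad Q^2=-q^2 .
$$

The conformal limit means $\beta(\alpha_s)=0$, as at a perturbative fixed point, with all orders in $\alpha_s$ retained. Gauge-invariant local operators then split into primaries and their descendants. We choose primaries with diagonal two-point functions.

Only symmetric traceless primaries couple to a pion. Such an operator $O$ has dimension $\Delta$, spin $N$, twist $\tau=\Delta-N$ and conformal spin $j=N+\tau/2$. Writing $O[n]$ for its contraction with a null vector $n$, we define

$$
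\langle0|O[n]|\pi(p)\rangle=if_O\,(n\cdot p)^N . \tag{2}
$$

Primed symbols refer to a second operator $O'$.

### A. Factorization for Arbitrary Loop Orders

As at leading twist, we derive factorization for a Green function. Consider

$$
W=\int d^4x\,d^4y\;e^{ip'\cdot x-ip\cdot y}\langle0|O'(x)J_\mu(0)O^\dagger(y)|0\rangle ,
$$

with $s=p'^2>0$, $\sigma=p^2>0$ and $q$ spacelike. For three scalar primaries, the middle one of dimension $\Delta_0$, the exact result is [15]

$$
W=\text{const}\times s^{\Delta'-2}\,\sigma^{\Delta-2}\,Q^{\Delta_0-\Delta-\Delta'}\,F_4\!\left(-\frac{s}{Q^2},-\frac{\sigma}{Q^2}\right). \tag{3}
$$

The Appell function $F_4$ is a double power series, convergent for $\sqrt s+\sqrt\sigma<Q$. The result is analytic in the dimensions.

With spin, the position-space function is a finite sum of polynomials in $x,y$ times scalar functions whose dimensions are shifted by integers. The polynomials become momentum derivatives. Hence $W$ is $s^{\Delta'-2}\sigma^{\Delta-2}$ times a series in integer powers of $s/Q^2$ and $\sigma/Q^2$, with tensor coefficients polynomial in $p,p'$. Only finitely many negative powers can occur.

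The two-point Wightman function $\rho_O(p)$ is $\sigma^{\Delta-2}$ times a polynomial in $p_\mu p_\nu/\sigma$. It is invertible; for a conserved current we restrict it to transverse components. Define $K$ by

$$
W=\rho_{O'}(p')\,K(p',p)\,\rho_O(p). \tag{4}
$$

Then $K$ contains neither logarithms nor non-integer powers of $s$ and $\sigma$.

It contains no negative powers either, by the OPE argument of Ref. [15]. The state $O^\dagger(y)|0\rangle$ is orthogonal to all other conformal multiplets. We may therefore replace $O'(x)J_\mu(0)$ by the term of its OPE that contains $O$. This term is a power series in derivatives of $O$, that is, in $p$, so $K$ is regular at $\sigma=0$. Expanding $J_\mu(0)O^\dagger(y)$ instead shows that $K$ is regular at $s=0$.

Thus $K$ is a power series. A factor $\sigma$ in it is $-\partial^2$ acting on $O$, and a contraction of $p$ with an index of $O$ is a divergence. Every term of Eq. (4) is therefore a pure power of $Q$ between two two-point functions of local operators. No soft factor is left over, and no logarithm of $s/Q^2$ or $\sigma/Q^2$ remains, which is how an end-point divergence would show itself.

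The states $O^\dagger|0\rangle$ span the Hilbert space. For states of mass much smaller than $Q$ we thus have

$$
\langle X'|J_\mu|X\rangle=\sum_{a,b}\langle X'|O_a'^\dagger|0\rangle\,K^{ab}_\mu(Q)\,\langle0|O_b|X\rangle , \tag{5}
$$

where $a,b$ run over primaries and descendants and the coefficients do not depend on the states.

To apply Eq. (5) to pions we make two assumptions, both familiar from leading twist:

- A factorization valid to all orders for Green functions also holds at a bound-state pole.
- The sum over the operators of a given twist converges.

For a massless pion, $\partial^2O$ and $\partial\cdot O$ have vanishing matrix elements. Dimensional analysis then gives

$$
F_\pi(Q^2)=\sum_{O,O'}C_{O'O}\,\frac{f_{O'}^*\,f_O}{Q^{\tau+\tau'-2}} ,\qquad C_{O'O}=C_{OO'}^* , \tag{6}
$$

where the second relation is hermiticity. Renormalizing the operators at $\mu=Q$ moves the anomalous powers of $Q$ into $f_O$ and $f_{O'}$.

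### B. The Hard Coefficients

Since the coefficients do not depend on the states, we may replace the final pion by the perturbative continuum. Let $p^2=0$ and define

$$
i\int d^4x\,e^{iq\cdot x}\langle0|T\,O'[p](0)\;p\cdot J(x)|\pi(p)\rangle=i\,(p\cdot p')^{N'+1}A(s,Q^2). \tag{7}
$$

We compute the contribution of one primary $O$ to $A$ in four steps.

*The first step* uses Lorentz and scale invariance. Because $p^2=0$, every factor of $p$ must be contracted with $x$. There are $N'+1$ such factors from Eq. (7), $N$ from Eq. (2), and one for each derivative acting on $O$. The matrix element in Eq. (7) is therefore

$$
\lambda f_O\,\frac{(p\cdot x)^{M}}{(-x^2+i0)^{\alpha}}\sum_{k\ge0}w_k\,(-ip\cdot x)^k,\qquad M=N+N'+1,\qquad \alpha=j'+2-\frac\tau2 . \tag{8}
$$

Here $w_0=1$ and $\lambda$ is an OPE coefficient. Dimensional analysis fixes $\alpha$, so the strength of the light-cone singularity identifies the twist of $O$.

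*The second step* fixes $w_k$. Put $t=p\cdot x$ and apply the special conformal transformation

$$
x^\mu\to\Omega\,(x^\mu-\epsilon p^\mu x^2),\qquad \Omega=(1-2\epsilon t)^{-1}.
$$

It sends $t\to\Omega t$ and leaves the vector field $p\cdot\partial$ invariant. For two points, it multiplies both $t_{12}$ and $x_{12}^2$ by $\Omega_1\Omega_2$.

Consequently $p\cdot J$ and $O'[p]$ transform as one-dimensional primaries of weights $1$ and $\tau'/2$. A profile $O_{\mu_1\cdots\mu_N}=\chi(t)\,p_{\mu_1}\cdots p_{\mu_N}$ keeps its form, and $\chi$ has weight $j$. The pion matrix element is the case $\chi=e^{-it}$.

After removing the invariant factor $(-t_{12}/x_{12}^2)^\alpha$, Eq. (8) becomes

$$
\sum_k w_k\,t_{12}^{\,j-1-\tau'/2+k}\,\chi^{(k)}(t_2).
$$

The generator on a field of weight $\ell$ is $t^2\partial_t+2\ell t$. Requiring covariance at $t_2=0$ gives

$$
(k+1)(2j+k)\,w_{k+1}=(c+k)\,w_k,\qquad c=j+1-\frac{\tau'}2 . \tag{9}
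$$

Hence $w_k=(c)_k/[k!\,(2j)_k]$.

*The third step* is the Fourier transform

$$
\int d^4x\,\frac{e^{iq\cdot x}(p\cdot x)^m}{(-x^2+i0)^{\alpha}}=-i\pi^2\,2^{4-2\alpha}\,\frac{\Gamma(2-\alpha+m)}{\Gamma(\alpha)}\,\frac{(2ip\cdot p')^m}{(Q^2)^{2-\alpha+m}} . \tag{10}
$$

Since $2-\alpha+M=c$, the series sums to

$$
A\big|_O=h_{O'O}\,f_O\left(\frac\zeta2\right)^{N}Q^{\tau'-\tau-2}\;{}_2F_1(c,c;2j;\zeta),\qquad \zeta=1+\frac{s}{Q^2}. \tag{11}
$$

The constant $h_{O'O}$ equals $\lambda\,\Gamma(c)/\Gamma(\alpha)$ times a nonsingular numerical factor. It governs the limit $p\to0$, so it is the forward Wilson coefficient of $O$ in the product $O'\times J$.

*The fourth step* is the matching at $s\ll Q^2$. Since $2j-2c=\tau'-2$, the connection formula at $\zeta=1$ gives

$$
\frac1\pi\,\mathrm{Im}\,{}_2F_1(c,c;2j;\zeta+i0)=\frac{\Gamma(2j)}{\Gamma(c)^2\,\Gamma(\tau'-1)}\left(\frac{s}{Q^2}\right)^{\tau'-2}\left[1+O(s/Q^2)\right].
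$$

The spectral density of Eq. (7) is also a sum over states $X$ of $\langle0|O'[p]|X\rangle\langle X|p\cdot J|\pi\rangle$, into which we insert Eq. (5). By orthogonality only the multiplet of $O'$ survives, and its descendants cost a factor $s/Q^2$.

Write the spectral density of the two-point function of $O'[p]$ as $r_{O'}s^{\tau'-2}(p\cdot p')^{2N'}$. The spectral density of $A$ is then

$$
\rho_A(s)=r_{O'}\,s^{\tau'-2}\sum_O\frac{C_{O'O}\,f_O}{Q^{\tau+\tau'-2}}\,\left[1+O(s/Q^2)\right]. \tag{12}
$$

Comparing the two expressions, we obtain

$$
\boxed{\;C_{O'O}=\frac{\Gamma(2j)}{2^{N}\,\Gamma(\tau'-1)\,\Gamma(j+1-\tau'/2)^2}\;\frac{h_{O'O}}{r_{O'}}\;} \tag{13}
$$

The combination $h_{O'O}/\Gamma(c)^2\propto\lambda/[\Gamma(c)\Gamma(\alpha)]$ has no poles in $c$ or $\alpha$. The quantities $\lambda$, $r_{O'}$ and the dimensions have finite perturbative expansions, and $r_{O'}>0$ already at lowest order. Therefore, in the conformal limit, every coefficient in Eq. (6) is finite to all orders.

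## III. $O(Q^{-4})$ CONTRIBUTIONS

At order $Q^{-4}$ the twists in Eq. (6) are $(2,4)$, $(4,2)$ and $(3,3)$. The last pair involves chiral-odd operators and forms a separate sector. We compute the first two.

The DAs are defined, with the gauge link implied, by [10,16]

$$
\langle0|\bar d(0)\gamma_\mu\gamma_5u(x)|\pi^+(p)\rangle=f_\pi\!\int_0^1\!du\,e^{-iup\cdot x}\Big[ip_\mu\big(\phi+x^2g_1\big)+\Big(x_\mu-\frac{x^2p_\mu}{p\cdot x}\Big)g_2\Big]+\dots
$$

With $\bar u=1-u$, we have $g_2(\bar u)=-g_2(u)$, $g_2(0)=0$, and $\phi=6u\bar u\sum_na_nC_n^{3/2}(2u-1)$ with $n$ even.

At lowest order the twist-2 primaries are

$$
O_n[p]=(ip\cdot\partial)^n\,\bar d\,\slashed p\gamma_5\,C_n^{3/2}\!\big(p\cdot\overleftrightarrow D/p\cdot\partial\big)\,u .
$$

Their pion matrix elements and the free quark loop give

$$
f_{O_n}=f_\pi\mathcal N_n a_n,\qquad r_{O_n}=\frac{\mathcal N_n}{4\pi^2},\qquad \mathcal N_n=\int_0^1du\;6u\bar u\,\big[C_n^{3/2}(2u-1)\big]^2 . \tag{14}
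$$

Take first $O'=O_0=J_5$, the axial current. By Eq. (8), the twist-4 part of the correlator is the term with the singularity $1/x^4$. Only the leading term $i\slashed x/(2\pi^2x^4)$ of the quark propagator produces it. The terms with a gluon field strength are less singular and belong to $\tau\ge6$.

We use $\slashed p\slashed x\slashed p=2(p\cdot x)\slashed p$ and note that only $g_2$ survives the contraction with $p$. Adding the $u$- and $d$-quark diagrams, with $e_u-e_d=1$, the left side of Eq. (7) becomes

$$
\frac{f_\pi}{\pi^2}\int_0^1du\,g_2(u)\int d^4x\;e^{i(q-up)\cdot x}\,\frac{(p\cdot x)^2}{x^4}.
$$

Equation (10) then gives

$$
A_0=4f_\pi\int_0^1du\,\frac{g_2(u)}{(\bar uQ^2-us)^2}, \tag{15}
$$

in agreement with the $p^\mu p^\nu$ contraction of Eq. (16) of Ref. [10].

To find the spectral density, write the kernel as $u^{-1}\partial_s(\bar uQ^2-us)^{-1}$. This yields

$$
\rho_{A_0}(s)=-\frac{4f_\pi\,g_2'(u_s)}{(Q^2+s)^2},\qquad u_s=\frac{Q^2}{Q^2+s}. \tag{16}
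$$

For $O'=O_n$, twist 4 corresponds to the singularity $(x^2)^{-n-2}$. It arises only when all $n$ derivatives act on the denominator of the propagator. Derivatives on the spectator field can then be dropped, which sets the argument of the Gegenbauer polynomial to one. Thus $A_n=C_n^{3/2}(1)\,A_0$.

By Eqs. (12) and (14), the $(2,4)$ contribution to $F_\pi$ is

$$
\sum_n\frac{f_{O_n}}{r_{O_n}}\,\rho_{A_n}(0)=4\pi^2f_\pi\sum_na_nC_n^{3/2}(1)\left(-\frac{4f_\pi g_2'(1)}{Q^4}\right).
$$

The sum over $n$ is $\phi'(0)/6$, and $g_2'(1)=g_2'(0)$. By Eq. (6) the $(4,2)$ contribution is equal to this one. Their sum is Eq. (1).

Through next-to-leading conformal spin, $g_2=\frac{10}{3}\delta^2u\bar u(2u-1)$ [10,16]. Here $f_\pi\delta^2$ is the pion matrix element of the spin-1 operator $O_\delta=\bar d\,g\tilde G_{\alpha\mu}\gamma^\alpha u$. Therefore

$$
\boxed{\;F_\pi^{(t=4)}(Q^2)=\frac{320\pi^2}{3}\,\frac{f_\pi^2\,\delta^2(Q)}{Q^4}\,\big[1+6a_2(Q)+15a_4(Q)+\dots\big]\;} \tag{17}
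$$

For the lowest operators, Eq. (13) extends this to all orders. The isoscalar part of $J$ drops out by $G$ parity. The product $J_5\times J$ is then $J_RJ_R-J_LJ_L$, up to mixed terms that cannot contain quark bilinears. Its Wilson coefficients are thus those of neutrino scattering.

As $p\to0$, the Ward identity leaves one free constant in the symmetric part of the $J_5$ term:

$$
\frac{if_\pi}{Q^2}\Big[g_{\mu\nu}\,p\cdot q-p_\mu q_\nu-q_\mu p_\nu-\kappa\;p\cdot q\,\Big(g_{\mu\nu}+\frac{q_\mu q_\nu}{Q^2}\Big)\Big].
$$

The $g_{\mu\nu}$ term identifies the perturbative unpolarized Bjorken sum rule as $I_1=1-\kappa$. Contraction with $p^\mu p^\nu$ gives $h=\kappa$. For $O_\delta$ only the $\kappa$ structure is allowed, so its coefficient $h_\delta$ is the twist-4 coefficient of $1-I_1$.

Finally $r_{J_5}=D/4\pi^2$, where $D=1+\alpha_s/\pi+\dots$ is the nonsinglet Adler function. With $5+\gamma$ the dimension of $O_\delta$, the lowest waves give in the conformal limit

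$$
F_\pi=\frac{4\pi^2f_\pi^2}{D}\left[\frac{3\,(1-I_1)}{Q^2}+\frac{\Gamma(6+\gamma)}{\Gamma(3+\gamma/2)^2}\,\frac{h_\delta\,\delta^2(Q)}{Q^4}\right]. \tag{18}
$$

These results have the following consequences.

1. The twist-4 term of the lowest waves is positive and is not suppressed by $\alpha_s$. It is concentrated at the end points, so a calculation that starts from one-gluon exchange misses it.

2. Its ratio to the leading term $8\pi\alpha_sf_\pi^2/Q^2$ is $40\pi\delta^2/(3\alpha_sQ^2)$. Take $\delta^2=0.17\pm0.05$ GeV$^2$ and $\alpha_s=0.48$ at 1 GeV [10], and evolve with $\delta^2\propto\alpha_s^{32/81}$. At $\alpha_s=0.22$, appropriate to $Q^2\approx20$ GeV$^2$, the ratio is about $(24\pm7)\,\text{GeV}^2/Q^2$. The error reflects $\delta^2$ only.

3. At $Q^2=2.5$ GeV$^2$, Eq. (17) with $a_{n>0}=0$ contributes about $1.1$ GeV$^2$ to $Q^2F_\pi$, while the data lie near $0.4$ GeV$^2$. The omitted terms must be equally important there. The coefficient $-0.14$ GeV$^4$ fitted in Ref. [5] should not be identified with the twist-4 coefficient.

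4. The effective coupling $F_\pi/(4\pi Q^2F_{\gamma\pi}^2)$ of Refs. [1,5] acquires the twist-4 term $+40\pi\delta^2/(3Q^2)$. At a few GeV$^2$ it therefore does not measure $\alpha_s$.

## IV. DISCUSSIONS

The derivation can be tested against published results in four ways.

**The conformal structure.** Insert the lowest wave of $g_2$ into Eq. (15) and integrate by parts:

$$
A_0=\frac{40}{3}f_\pi\delta^2(Q^2+s)\int_0^1\frac{du\,(u\bar u)^2}{(\bar uQ^2-us)^3}=\frac89\,f_\pi\delta^2\,\frac{\zeta}{2Q^4}\;{}_2F_1(3,3;6;\zeta).
$$

This is Eq. (11) with $N=1$ and $j=3$. The value $h_\delta=8/9$ is the coefficient that Shuryak and Vainshtein found in the Bjorken sum rule [17]. With it, Eq. (18) reproduces the first term of Eq. (17), since $4\pi^2\cdot30\cdot\frac89=320\pi^2/3$.

**The absence of end-point logarithms.** Let $a=\alpha_s/4\pi$. For $\phi=6u\bar u$, Eq. (24) of Ref. [9] gives the one-loop spectral density of the $p_\mu p_\nu$ structure of the axial correlator:

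$$
\frac{6sQ^4}{(s+Q^2)^4}\Big\{1+aC_F\Big[\frac{\pi^2}3-6-\ln^2\frac{Q^2}{s}+\frac{s}{Q^2}+\frac{Q^2}{s}\Big]\Big\}.
$$

Its double logarithm at order $1/Q^4$ seems to contradict Sec. II. However, the lowest conformal wave at this order is [18]

$$
\phi=6u\bar u\Big\{1+aC_F\Big[\ln^2\frac{\bar u}{u}+2-\frac{\pi^2}{3}\Big]\Big\}, \tag{19}
$$

and the tree term samples $\phi$ at $\bar u/u=s/Q^2$. The square bracket then becomes $-4+s/Q^2+Q^2/s$, and the logarithm cancels exactly. Beyond lowest order, $\phi'(0)$ in Eq. (1) must accordingly be read as $6\sum_na_nC_n^{3/2}(1)$ with conformal moments $a_n$.

**The matching.** The first term of Eq. (18) tests the fourth step of Sec. II B beyond lowest order. From [19],

$$
1-I_1=\tfrac83\,a\,\big[1+(23-\tfrac{16}{9}n_f)\,a+\dots\big],
$$

which gives $8\pi\alpha_sf_\pi^2/Q^2$ at leading order. At $\beta_0=0$, or $n_f=33/2$, the predicted relative correction is $(-\frac{19}{3}-4)a=-\frac{31}{3}a$.

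The direct calculation for $\phi=6u\bar u$ gives $(\frac{14}3\beta_0-\frac{47}{3})a$ [2,20]. Equation (19) adds $2C_Fa$ for each pion. At $\beta_0=0$ the total is again $-\frac{31}3a$.

**The symmetry between the two pions.** At large $Q^2$ and large Borel parameter, the sum rule of Ref. [10] has a twist-4 term $40\delta^2s_0/(3Q^4)$ and a twist-2 term $3s_0^2/Q^4$. With $s_0=4\pi^2f_\pi^2$, the first is half of our result for $a_{n>0}=0$. The second should then be a duality estimate of the other half. This requires $\delta^2=9s_0/40\approx0.15$ GeV$^2$, consistent with the value quoted above.

The lowest chiral-odd term does not cancel Eq. (17). For $O=O'=\bar d\,i\gamma_5u$ we have $N=0$ and $c=1$, and the Ward identity gives $h=1$. With $\tau=3$ and $r=3/8\pi^2$, Eq. (13) gives $C=16\pi^2/3>0$. We do not study that sector further.

Our result has three limitations besides the bound-state assumption of Sec. II A.

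- **Running coupling.** Factorization is derived for $\beta=0$. The coefficient in Eq. (1) comes from tree diagrams and does not involve $\beta$. We have not shown that the $\beta$-dependent higher-order terms factorize in the same way. For QCD with a running coupling, Eq. (1) is conditional on this.
- **Convergence.** The sum over conformal waves must converge, which at lowest order means that the two slopes exist. They do for any finite number of waves. They do not for a model with $g_2\sim u\ln u$, such as the renormalon model at its input scale [21].
- **Omitted terms.** We have not computed the $O(\alpha_s)$ correction, which includes four-quark operators, or the pion-mass corrections. For the lowest waves, Eq. (18) reduces the $O(\alpha_s)$ correction to the one-loop value of $h_\delta$.

## V. CONCLUSIONS

In the conformal limit, the power expansion of the pion form factor has finite coefficients at every twist and every loop order. Equation (13) expresses each of them through a forward Wilson coefficient and a two-point function.

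At twist four this replaces the divergent, fitted correction of Ref. [5] by Eq. (1), which contains only the standard pion DAs. For the lowest waves the correction is positive and of order $\alpha_s^0$, and it is tied to the twist-4 term of the unpolarized Bjorken sum rule. Its size supports the objection of Isgur and Llewellyn Smith: the leading power cannot be expected to dominate below $Q^2$ of order 20 GeV$^2$.
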